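\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tor}{{\mathrm{tor}}}
\newcommand{\et}{{\text{\rm\'et}}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bZt}{{\mathbb Z}_{tr}}
\newcommand{\QZ}{{\bQ_\ell/\bZ_\ell}}
\newcommand{\fY}{{\mathfrak Y}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\uh}{{\underline h}}
\newcommand{\ok}{{\overline k}}
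\newcommand{\oX}{{\overline X}}

\begin{document}

\title{On the Albanese map over pseudo algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p\geq 0$, with algebraic closure $\ok$ and Galois group $G$. Let $X$ be a smooth geometrically connected $k$-variety and put $\oX=X\times_k\ok$. Write $h_i(X)$ for the algebraic singular homology groups of \cite{sv}. There is an Albanese map
\begin{equation}\label{alb}
alb_X:\ h_0(X)^0\lra Alb_X(k)
\end{equation}
from the classes of degree zero to the rational points of Serre's semi-abelian Albanese variety. For projective $X$ its source is the Chow group of zero-cycles of degree zero.

When $k$ is algebraically closed and $X$ is projective, (\ref{alb}) is bijective on torsion subgroups by the theorems of Roitman \cite{roitman} and Milne \cite{milne}. Spie{\ss} and Szamuely \cite{spsz} proved this, away from $p$, for open subschemes of smooth projective varieties. Barbieri-Viale and Kahn \cite{bvk} and Geisser \cite{ge2} then dispensed with the compactification and allowed normal singularities, still away from $p$. Ghosh and Krishna \cite{gk} supplied the $p$-part in the presence of a smooth compactification. Over a finite field (\ref{alb}) acquires a finite kernel, which is computed in \cite{kasa} and (\cite{spsz}, Section 6) by class field theory \cite{ss}. Over finitely generated fields even the cohomological form of Roitman's theorem is false, as Alexandrou and Schreieder \cite{as} have shown.

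We extend the theorem of Spie{\ss} and Szamuely to all perfect fields with the following property.
\begin{itemize}
\item[(Z)] Every geometrically integral $k$-variety has a zero-cycle of degree one.
\end{itemize}
Algebraically closed and finite fields satisfy (Z). So does every {\em pseudo algebraically closed} (PAC) field, that is, every field over which all geometrically integral varieties have rational points. Examples are pseudofinite fields and the field obtained by adjoining $\sqrt{-1}$ to the totally real numbers. Every projective profinite group is the Galois group of a perfect PAC field (see \cite{fj}).

In the statements below no smooth compactification of $X$ is required, and $p$-torsion is included.

\begin{theorem}\label{thm1}
Let $k$ be a perfect field satisfying {\rm (Z)} and let $X$ be a smooth geometrically connected $k$-variety. Then $alb_X$ is surjective, and there is a natural exact sequence
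\[
0\lra H^1(k,h_1(\oX))\lra h_0(X)_\tor\stackrel{alb_X}{\lra} Alb_X(k)_\tor\lra 0.
\]
The full kernel of $alb_X$ is the direct sum of $H^1(k,h_1(\oX))$ and a uniquely divisible group.
\end{theorem}

For $k=\ok$ the left hand term vanishes, and one recovers the main theorem of \cite{spsz}. Theorem \ref{thm1} rests on a descent theorem in all degrees, for which (Z) is exactly the right hypothesis.

\begin{theorem}\label{thm2}
Let $k$ and $X$ be as in Theorem \ref{thm1}. For $i\geq 0$ and $A=\bZ$ or $\bZ/n$ there are natural exact sequences
\begin{equation}\label{desc}
0\lra H^1(k,h_{i+1}(\oX,A))\lra h_i(X,A)\lra h_i(\oX,A)^G\lra 0.
\end{equation}
In particular, the natural map
\begin{equation}\label{rec}
h_0(X)^0/n\lra H^1(k,h_1(\oX,\bZ/n))
\end{equation}
is bijective for all $n\geq 1$. Conversely, a perfect field over which (\ref{rec}) is always bijective satisfies {\rm (Z)}.
\end{theorem}

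Let $T$ be the quotient of $h_1(\oX)$ by its maximal divisible subgroup. We shall see that $T$ is finite. If $X$ has a smooth projective compactification, $T$ is the torsion subgroup of the abelianised tame fundamental group of $\oX$. The left hand term in Theorem \ref{thm1} is the direct sum of $H^1(k,T)$ and a divisible group. The latter can be infinite (Remark \ref{ex}), but it vanishes for almost all fields of the form $\ok_0(\sigma)$, by which we mean the fixed field of an automorphism $\sigma$ of $\ok_0$.

\begin{theorem}\label{thm3}
Let $k_0$ be an infinite finitely generated field. For all $\sigma\in\Aut(\ok_0|k_0)$ outside a set of Haar measure zero, and for every smooth geometrically connected variety $X$ over $k=\ok_0(\sigma)$, there is an exact sequence
\[
0\lra H^1(k,T)\lra h_0(X)_\tor\lra Alb_X(k)_\tor\lra 0
\]
whose first term is finite. The same holds over every algebraic extension $k$ of a finite field.
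\end{theorem}

Thus over almost all fields $\overline\bQ(\sigma)$ Roitman's theorem holds without any correction term for abelian varieties, for products of curves, and whenever $T=0$.

The proof of Theorem \ref{thm2} is a rigidity argument in the spirit of \cite{sv}, with PAC fields taking the place of algebraically closed ones. In Section 3 we show that the zero-cycles of $X$ modulo $n$ come from a fixed curve over all perfect PAC extensions of $k$ at once. The idea of trading a point for a point on a curve with the same splitting behaviour in a cover is borrowed from Wiesend's class field theory \cite{wi} and from the twisting arguments of field arithmetic \cite{fj}. In Section 4 we show that a homotopy invariant presheaf with transfers which vanishes on perfect PAC fields is killed by the functor $L\pi_0$ of Ayoub and Barbieri-Viale \cite{abv}. Together these facts reduce descent to the vanishing of the Galois cohomology of Jacobians (Section 5). The Albanese map is treated in Sections 6 and 7.

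Some special cases of Theorem \ref{thm2} should be pointed out. For projective varieties over finite fields and $n$ prime to $p$, the sequence (\ref{desc}) with coefficients $\bZ/n$ follows from the work of Kerz and Saito \cite{kesa} on Kato's conjecture. Their proof uses the weights of the Frobenius of the base field, which has no counterpart over a general PAC field. For curves over PAC fields the theorem is close to Efrat's Hasse principle \cite{ef}. For projective surfaces the group $H^1(k,h_1(\oX))$ already appears in the work of Colliot-Th\'el\`ene and Raskind \cite{ctr}.

As to notation, $A_n$, $A_\tor$ and $A\{\ell\}$ stand for the $n$-torsion, the torsion and the $\ell$-primary torsion of an abelian group $A$. Smooth $k$-schemes are separated and of finite type, and complexes are indexed homologically.

\section{Review of Presheaves with Transfers}

Here $k$ is any perfect field. Our general reference is \cite{mvw}. By a {\em presheaf} we always mean a presheaf with transfers on smooth $k$-schemes. We write $\bZt(X)=Cor(-,X)$ for the presheaf represented by $X$. For a presheaf $F$ put $F_{[m]}(Y)=F(Y\times\Delta^m)$; these are the terms of the singular complex $C_\bullet(F)$. The homology presheaves $\uh_i(X)$ of $M(X)=C_\bullet(\bZt(X))$ are homotopy invariant.

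For a field $K\supset k$ let $F(K)$ be the direct limit of the groups $F(\Spec R)$ over the smooth $k$-subalgebras $R\subset K$. This is exact in $F$, and $\uh_i(X)(K)=h_i(X_K)$. We use the following standard facts.

\begin{itemize}
\item[(V)] A section of a homotopy invariant presheaf which vanishes on a dense open subset vanishes in a Zariski neighbourhood of every point (\cite{mvw}, Theorems 11.1 and 11.3).

\item[(C)] Let $C$ be a smooth geometrically connected affine curve with generalised Jacobian $J_C$. Then $h_i(C)=0$ for $i>0$, and $h_0(C)$ is the Picard group of the smooth completion relative to the reduced boundary (\cite{sv}, Theorem 3.1). In particular $h_0(C)=h_0(C_\ok)^G$ and $h_0(C)^0=J_C(k)$.

\item[(B)] Let $k$ be infinite and let $U$ be smooth, affine and geometrically connected of positive dimension. Any finite set of closed points of $U$ lies on a smooth geometrically connected curve \cite{ak}. If $k=\ok$ and $U'\to U$ is a connected finite \'etale cover, some smooth curve in $U$ has connected preimage in $U'$ (\cite{jou}, Th\'eor\`eme 6.3).
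\end{itemize}

Let $U\subset X$ be a dense open subscheme of a smooth scheme. Apply (V) to the class of the identity of $X$ in the cokernel of $\uh_0(U)\to\uh_0(X)$. This gives:
\begin{itemize}
\item[(V$'$)] Every point of $X$ has an open neighbourhood $S$ whose inclusion into $X$ is homotopic to a finite correspondence from $S$ to $U$. In particular $h_0(U)\to h_0(X)$ is surjective.
\end{itemize}

By (V$'$), (B) and (C), the group $h_0(X)^0$ is divisible when $k=\ok$ and $X$ is connected. This yields Suslin's rigidity theorem, also at $p$: if $k\subset\Omega$ are algebraically closed and $F$ is homotopy invariant and killed by $n$, then $F(k)\cong F(\Omega)$. Indeed, a section of $F$ over a connected $X$ takes the same value at all points of $X(\Omega)$, and some of these are $k$-rational.

Suppose now that $p>0$. For $r\in\bZ$ let $Y^{(r)}$ be the base change of $Y$ by the $r$-th power of the Frobenius automorphism of $k$, and let $\varphi_Y:Y\to Y^{(1)}$ be the relative Frobenius. For all $\alpha\in Cor(S,Y)$ we have
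\begin{equation}\label{frob}
\varphi_Y\circ\alpha=\alpha^{(1)}\circ\varphi_S.
\end{equation}
This is clear for morphisms. In general there is a dominant $g:S'\to S$ with $S'$ smooth such that $\alpha\circ g$ is a linear combination of morphisms, and composition with $g$ is injective on finite correspondences.

\section{Zero-Cycles over PAC Fields}

Recall that every field has a regular extension which is PAC, and that algebraic extensions of PAC fields are PAC (\cite{fj}, Proposition 13.4.6 and Corollary 11.2.5). Call a presheaf $F$ {\em negligible} if it is homotopy invariant and $F(K)=0$ for every perfect PAC field $K\supset k$.

\begin{lemma}\label{fields}
Assume that $k$ satisfies {\rm (Z)}, and let $L|k$ be a finite extension.
\begin{enumerate}
\item The field $L$ satisfies {\rm (Z)} and has cohomological dimension at most $1$. For every semi-abelian $L$-variety $J$ and $a>0$ one has $H^a(L,J)=0$.
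\item If $F$ is negligible, then $F(k)=F(\ok)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a geometrically integral affine $L$-variety. A zero-cycle of degree one on the Weil restriction $R_{L|k}Y$ gives one on $Y$, via the map $(R_{L|k}Y)_L\to Y$. So $L$ satisfies (Z). By restriction and corestriction, Severi--Brauer varieties and torsors under $J$ are then trivial. This holds for all $L$, so the cohomological dimension is at most $1$. The vanishing for $a\geq 2$ follows because $J(\ok)$ is divisible.

For the second statement, $\ok$ is PAC. Next, take a perfect PAC field $K$ regular over $k$. An element of $F(k)$ dies in $F(K)$, hence on a smooth geometrically connected variety. Pulling back along a zero-cycle of degree one shows that it is zero.
\end{proof}

\begin{lemma}\label{norm}
Let $K'|K$ be a finite extension of perfect PAC fields and let $Y$ be a smooth geometrically connected $K$-variety. Then the norm map $h_0(Y_{K'})^0\to h_0(Y)^0$ is surjective.
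\end{lemma}

\begin{proof}
By (V$'$) and (B) we may assume that $Y$ is an affine curve. The norm $R_{K'|K}(J_Y)_{K'}\to J_Y$ is geometrically a sum map $J_Y^d\to J_Y$. Its fibres are therefore geometrically integral, and so have rational points.
\end{proof}

\begin{proposition}\label{curves}
Assume that $k$ satisfies {\rm (Z)}. Let $X$ be a smooth $k$-scheme and $n\geq 1$. There is a morphism $C\to X$, with $C$ smooth and affine of dimension at most $1$, such that
\[
\uh_0(C)/n\lra\uh_0(X)/n
\]
has negligible cokernel. If $k=\ok$ and $X$ is connected, $C$ can be chosen connected.
\end{proposition}

\begin{proof}
We may assume that $X$ is connected of positive dimension and, after replacing $k$ by its field of constants, that it is geometrically connected. We can include in $C$ the support of a zero-cycle of degree one, so it is enough to reach the classes in $h_0(X_K)^0$ for perfect PAC fields $K$. By Lemma \ref{norm} we are then free to replace $k$ by a finite extension: a curve that works over the extension works over $k$ when regarded as a $k$-scheme.

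We may thus fix $x_0\in X(k)$. Let $\eta$ be the generic point of $X$. The class of $\eta-x_0$ becomes divisible by $n$ over an algebraic closure of $k(X)$, hence over a finite normal extension $E|k(X)$. Enlarge $k$ so that it is algebraically closed in $E$. Spreading out, we find a dense affine open $U\subset X$ and finite surjective maps of smooth geometrically connected varieties
\[
U''\lra U'\stackrel{f}{\lra}U
\]
with $k(U'')=E$. Here the first map is radicial and $f$ is \'etale Galois, with group $\Gamma$, say. Moreover the map $U''\to X$ and the constant map $x_0$ have the same class in $\uh_0(X)(U'')/n$.

For a perfect field $K\supset k$, every $u\in U'(K)$ lifts to $U''$, so that $f(u)\equiv x_0$ modulo $n\,h_0(X_K)$. Applying this over the finite extensions of $K$ and taking norms, we obtain
\begin{equation}\label{kill}
f_*\,h_0(U'_K)^0\subset n\,h_0(X_K).
\end{equation}
After one more extension of $k$, (B) provides a smooth affine curve $C\subset U$ such that $f^{-1}(C)$ is geometrically connected.

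Now let $K\supset k$ be perfect and PAC, and let $x\in U(K)$. Twist $f_K$ by the $\Gamma$-torsor $f^{-1}(x)$. The result is a cover $g:W\to U_K$ which has a rational point $x'$ above $x$, and which becomes isomorphic to $f$ over a finite extension $K'|K$. The curve $g^{-1}(C_K)$ is geometrically integral, so it has a rational point $c'$. By Lemma \ref{norm}, $x'-c'$ is the norm of an element of $h_0(W_{K'})^0$. Hence (\ref{kill}) for $K'$ gives
\[
x\equiv g(c')\pmod{n\,h_0(X_K)},\qquad g(c')\in C(K).
\]
For an arbitrary closed point of $U_K$ we argue over its residue field and take the norm. These points generate $h_0(X_K)$ by (V$'$), so $h_0(C_K)/n\to h_0(X_K)/n$ is onto. If $k=\ok$ no field extension took place, and this single curve suffices.
\end{proof}

\section{Relation to Connected Components}

In this section $k$ is again an arbitrary perfect field. For smooth $Y$ let $\pi_0(Y)$ be the finite \'etale $k$-scheme of its connected components. On finite correspondences, $\pi_0$ is left adjoint to the inclusion of the finite \'etale schemes (\cite{abv}, Section 1.2).

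Let $\cD$ be the derived category of complexes of presheaves which vanish in sufficiently negative degrees. Each $M\in\cD$ has a projective resolution whose terms are direct sums of presheaves $\bZt(Y)$. Replacing every $Y$ by $\pi_0(Y)$ gives a complex $L\pi_0M$ and a natural map $M\to L\pi_0M$. This is the presheaf version of the functor of \cite{abv}. For a presheaf $F$ we put $L_j\pi_0F=H_j(L\pi_0F)$. These are Tor functors, so they commute with direct sums and filtered direct limits.

Call $F$ an {\em Artin presheaf} if $F(\pi_0(Y))\cong F(Y)$ for all $Y$. Such an $F$ has a resolution involving only finite \'etale $Y$, whence $F\cong L\pi_0F$.

\begin{lemma}\label{pi0M}
For smooth $X$ one has $L\pi_0M(X)\cong\bZt(\pi_0(X))$.
\end{lemma}

\begin{proof}
We claim that for every presheaf $F$ the two evaluation maps $F_{[1]}\to F$ agree after applying $L\pi_0$. Let $Q\to F_{[1]}$ be a resolution as above, and let $Q'$ be obtained from $Q$ by replacing each $Y$ by $Y\times\bA^1$. By adjunction there is a map $Q'\to F$. Its composites with the two inclusions $Q\to Q'$ represent the evaluation maps, and these inclusions agree on $\pi_0$. This proves the claim.

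Apply the claim to $F_{[m]}$ and to a linear contraction of $\Delta^m$. It follows that $F\to F_{[m]}$ becomes invertible under $L\pi_0$, and hence so does $F\to C_\bullet(F)$.
\end{proof}

The aim of this section is the following result.

\begin{proposition}\label{negl}
If $F$ is negligible, then $L\pi_0F=0$.
\end{proposition}

We need some terminology. A {\em neighbourhood} of a point $y$ of a smooth scheme $Y$ will be a smooth morphism $Y'\to Y$ with a point $y'$ above $y$ such that $k(y')|k(y)$ is a regular extension. Neighbourhoods can be composed, and any two have a common refinement. Every finitely generated regular extension of $k(y)$ is realised by a neighbourhood, because it is finite separable over the residue field of a point of some $\bA^r_Y$.

A presheaf is {\em locally zero} if each of its sections vanishes on some neighbourhood of each point. Such presheaves are stable under subquotients, extensions and direct sums. A {\em covering} $P\to Y$ is a possibly infinite disjoint union of smooth $Y$-schemes in which every point of $Y$ has a preimage with regular residue field extension. Each fibre of a covering has a geometrically integral connected component. We extend $\bZt$ to disjoint unions by taking direct sums.

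\begin{lemma}\label{cech}
Let $P\to Y$ be a covering and let $\check C$ be the complex
\[
\cdots\lra\bZt(P\times_YP)\lra\bZt(P)\lra\bZt(Y)
\]
with $\bZt(Y)$ in degree $0$. Then the homology presheaves of $\check C$ are locally zero, and $L\pi_0\check C=0$.
\end{lemma}

\begin{proof}
For the first assertion we adapt (\cite{mvw}, Proposition 6.12). Write $P^r$ for the $r$-th fibre power over $Y$. Let $\alpha\in Cor(S,P^r)$ be a cycle of $\check C(S)$ and let $s\in S$. The image $Z\subset S\times Y$ of the support of $\alpha$ is closed and finite over $S$. We show that $Z\to Y$ lifts to $P$ after passing to a neighbourhood of $s$.

Choose a PAC field $K$ regular over $k(s)$. For each $z\in Z$ above $s$, the ring $K\otimes_{k(s)}k(z)$ is a PAC field, so $P\times_Y\Spec k(z)$ has a point with values in it. These finitely many points are already defined over the fields $E\otimes_{k(s)}k(z)$ for some $E\subset K$ finitely generated over $k(s)$. Let $(S_1,s_1)$ be a neighbourhood of $s$ with residue field $E$, and let $S_1^h$ be its henselisation at $s_1$. Then $Z\times_SS_1^h$ is a disjoint union of henselian local schemes with residue fields $E\otimes_{k(s)}k(z)$. Since $P\to Y$ is smooth, our points extend to a lifting over $Z\times_SS_1^h$. This lifting is defined over an \'etale neighbourhood of $s_1$ with residue field $E$.

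We may therefore assume that there is a lifting $t:Z\to P$. The finite correspondences supported over $Z$ form a subcomplex of $\check C(S)$ containing $\alpha$. Push-forward along the maps $(t,\mathrm{id}):Z\times_YP^r\to Z\times_YP^{r+1}$ contracts this subcomplex. Hence $\alpha$ is a boundary.

For the second assertion, assume $Y$ connected with generic point $\eta$, and let $B$ be the \'etale $\eta$-scheme of connected components of $P_\eta$. The scheme of components of $(P^r)_\eta$ over $\eta$ is $B^r$. Every component of $P^r$ dominates $Y$, so $\pi_0(P^r)$ is obtained from $B^r$ by taking the algebraic closure of $k$ in each residue field. This construction is functorial. Now $B$ has an $\eta$-point, so the augmented simplicial scheme formed by the $B^r$ has an extra degeneracy. The same is then true for the $\pi_0(P^r)$, and $L\pi_0\check C$ is contractible.
\end{proof}

\begin{corollary}\label{loczero}
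If $F$ is locally zero, then $L\pi_0F=0$.
\end{corollary}

\begin{proof}
We show by induction on $j\geq 0$ that $L_j\pi_0$ vanishes on all locally zero presheaves. Every section $a\in F(Y)$ dies on a covering, and so defines a map of complexes $\check C\to F$. The sum of these maps is a surjection $Q\to F$ with $L\pi_0Q=0$. Its kernel $Q'$ lies in degrees $\geq 0$ and has locally zero homology. Thus $L_j\pi_0F\cong H_{j-1}(L\pi_0Q')$. This vanishes by the induction hypothesis and the hyperhomology spectral sequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{negl}]
We first reduce to the case where $F$ vanishes on all PAC extensions of $k$, perfect or not. Let $p>0$ and put $F'(Y)=F(Y^{(-1)})$. The functor $F\mapsto F'$ is exact and commutes with sums, and by (\ref{frob}) the Frobenius defines a natural map $F\to F'$. For $F=\bZt(X)$ this is the map $\bZt(X)\to\bZt(X^{(1)})$ induced by $\varphi_X$, which is an isomorphism on $\pi_0$. Hence $L\pi_0F\cong L\pi_0F'$ for every $F$. We may thus replace $F$ by the direct limit of $F\to F'\to F''\to\cdots$. This limit is homotopy invariant, and its value on a field is the value of $F$ on the perfect closure.

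By Corollary \ref{loczero} it now suffices to show that $F$ is locally zero. Let $a\in F(Y)$ with $Y$ connected. Then $a$ dies in a regular PAC extension of $k(Y)$, hence on a smooth $Y$-scheme $P$ with geometrically integral generic fibre. All fibres over some dense open $U\subset Y$ are geometrically integral, so $P_U\to U$ is a covering.

Given $y\in Y$, (V$'$) provides an open subset $S$ containing $y$ and a correspondence $\alpha\in Cor(S,U)$ with $a|_S=\alpha^*(a|_U)$. By Lemma \ref{cech} in degree $0$, $\alpha$ lifts to $P_U$ over a neighbourhood of $y$. On this neighbourhood $a$ vanishes.
\end{proof}

\section{Galois Descent}

Assume that $k$ satisfies (Z). By Lemma \ref{fields} we have $H^a(G,-)=0$ for $a>2$ on all discrete modules. So $R\Gamma(G,M(\ok))$ is defined for all $M\in\cD$, and its spectral sequence has three columns. Put
\begin{align*}
M^\circ&=\operatorname{cone}(M\to L\pi_0M)[-1],\\
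\Psi(M)&=\operatorname{cone}\bigl(M^\circ(k)\to R\Gamma(G,M^\circ(\ok))\bigr).
\end{align*}
Both cones can be formed functorially on projective resolutions. Thus $\Psi$ is a triangulated functor, and it commutes with direct sums of presheaves. It has two further formal properties.
\begin{itemize}
\item[(a)] If $M$ lies in degrees $\geq j$, then $\Psi(M)$ lies in degrees $\geq j-3$. Consequently, by truncation, $\Psi(M)=0$ as soon as $\Psi$ vanishes on every homology presheaf of $M$.
\item[(b)] The homology of $\Psi(M)$ is torsion. Indeed, transfers show that $F(k)\otimes\bQ\cong F(\ok)^G\otimes\bQ$ for every presheaf $F$.
\end{itemize}

\begin{proposition}\label{main}
If the homology presheaves of $M\in\cD$ are homotopy invariant, then $\Psi(M)=0$.
\end{proposition}

\begin{proof}
The functor $\Psi$ kills Artin presheaves, since $F^\circ=0$ for these. It kills negligible presheaves by Proposition \ref{negl} and Lemma \ref{fields}. Fix a prime $\ell$, possibly equal to $p$.

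{\em Step 1: $\Psi(\uh_0(C)/\ell)=0$ for $C$ smooth and affine of dimension at most $1$.} In dimension $0$ this is an Artin presheaf. So let $C$ be a connected curve with field of constants $L$, and put $J=R_{L|k}J_C$. The degree map over $L$ is surjective, as $L$ satisfies (Z). By Lemma \ref{pi0M} and (C) we therefore have
\[
M(C)^\circ(k)\cong J(k),\qquad M(C)^\circ(\ok)\cong J(\ok).
\]
Lemma \ref{fields} gives $\Psi(M(C))=0$. The $\uh_i(C)$ with $i>0$ are negligible, so $\Psi(\uh_0(C))=0$ by (a).

Let $B$ be the kernel of multiplication by $\ell$ on $\uh_0(C)$. For perfect $K$, the group $B(K)=J(K)_\ell$ consists of points algebraic over $k$. Hence the natural map from the Artin presheaf $B\circ\pi_0$ to $B$ has negligible kernel and cokernel, and $\Psi(B)=0$. We conclude using the exact sequence
\[
0\lra B\lra\uh_0(C)\stackrel{\ell}{\lra}\uh_0(C)\lra\uh_0(C)/\ell\lra 0.
\]

{\em Step 2: $\Psi(F)=0$ for $F$ homotopy invariant and killed by $\ell$.} Such an $F$ is a quotient of a sum of presheaves $\uh_0(X)/\ell$. By Proposition \ref{curves} there is a map $\bigoplus_\nu\uh_0(C_\nu)/\ell\to F$ with negligible cokernel, where the $C_\nu$ are as in Step 1. Its kernel $F_1$ is again homotopy invariant and killed by $\ell$, and $\Psi(F)\cong\Psi(F_1)[1]$. Iterating, we get presheaves $F_r$ with $\Psi(F)\cong\Psi(F_r)[r]$. By (a), $\Psi(F)$ lies in degrees $\geq r-3$ for every $r$, so it is zero.

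{\em Step 3.} For general $M$, Step 2 and (a) give $\Psi(M\otimes^{\mathbb L}\bZ/\ell)=0$. Thus every prime acts invertibly on $\Psi(M)$, and (b) finishes the proof.
\end{proof}

Let $X$ be smooth and geometrically connected. Write $\tilde h_i=h_i$ for $i>0$, and let $\tilde h_0$ be the kernel of the degree map. A zero-cycle of degree one splits this map. By Lemma \ref{pi0M}, the proposition for $M=M(X)\otimes A$ yields a spectral sequence
\begin{equation}\label{ss}
H^a(k,\tilde h_b(\oX,A))\ \Longrightarrow\ \tilde h_{b-a}(X,A)\qquad(A=\bZ\text{ or }\bZ/n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2} for finite coefficients]
For $A=\bZ/n$ the terms of (\ref{ss}) with $a\geq 2$ vanish, which gives (\ref{desc}). Since $h_0(\oX)^0/n=0$, the case $i=0$ says that (\ref{rec}) is bijective.

The map (\ref{rec}) is defined over any perfect field. Given a zero-cycle $z$ of degree zero, choose a $1$-chain $\gamma$ over $\ok$ with $\partial\gamma\equiv z$ modulo $n$, and take the cocycle $\sigma\mapsto\sigma\gamma-\gamma$. For an affine curve $C$ this is, up to sign, the Kummer map $J_C(k)/n\to H^1(k,J_C(\ok)_n)$. If it is onto for all $n$, then $H^1(k,J_C)=0$. In that case $h_0(C)=h_0(C_\ok)^G$ contains a class of degree one. For infinite $k$, (B) now shows that (Z) holds. Finite fields satisfy (Z) by the Lang--Weil estimates. This proves the converse statement.
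\end{proof}

The case $A=\bZ$ will be completed in the next section.

\section{The Generalisation of Roitman's Theorem}

We need some facts about $h_i(\oX)$. Away from $p$ they are well known. At $p$ we reduce them to the projective case by means of the following lemma.

\begin{lemma}\label{birat}
Let $k$ be perfect of characteristic $p>0$ and let $U$ be a dense open subscheme of a smooth $k$-scheme $X$. Then $h_i(U,\bZ/p^r)\cong h_i(X,\bZ/p^r)$ for all $i$ and $r$.
\end{lemma}

\begin{proof}
The relative Frobenius of $\Delta^m$ raises the coordinates to the $p$-th power. It is joined to the identity by the linear homotopy, compatibly with faces. By (\cite{mvw}, Lemma 2.18) and (\ref{frob}), the map $h_i(Y)\to h_i(Y^{(1)})$ induced by $\varphi_Y$ is therefore the bijection $\alpha\mapsto\alpha^{(1)}$, for every smooth $Y$.

In Voevodsky's category $DM^{eff}_-(k)$ we have $h_i(Y)=\Hom(\bZ[i],M(Y))$. Consider the direct summand $R_i(Y)=\Hom(\bZ[i],M(Y)(1)[1])$ of $h_i(Y\times\bG_m)$. The Frobenius of $\bG_m$ acts on $\bZ(1)[1]\cong\bG_m$ as multiplication by $p$. So the bijection $R_i(Y)\to R_i(Y^{(1)})$ induced by Frobenius is $p$ times a homomorphism, and $R_i(Y)$ is uniquely $p$-divisible.

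Stratify $X\setminus U$ by smooth subschemes $Z$. By the Gysin triangle (\cite{mvw}, Theorem 15.15), the cone of $M(U)\to M(X)$ is a successive extension of motives $M(Z)(c)[2c]$ with $c\geq 1$. Each of these is a summand of a shift of $M(Z\times\bG_m^{c-1})(1)$, and the lemma follows.
\end{proof}

Let $X$ be smooth and connected over a perfect field. By de Jong \cite{dj} there is an alteration $Y\to X$, of degree $m$, say, where $Y$ is the complement of a normal crossing divisor in a smooth projective variety $\fY$. Put
\[
H=h_i(\oX,\QZ),\qquad
V=\begin{cases}H^i_\et(Y_\ok,\bZ_\ell)&\text{if }\ell\neq p,\\ H^i_\et(\fY_\ok,\bZ_p)&\text{if }\ell=p.\end{cases}
\]
Then
\begin{equation}\label{factor}
\text{multiplication by $m$ on $H$ factors through $\Hom(V,\QZ)$,}
\end{equation}
compatibly with the Galois action. For $\ell\neq p$ this follows from the trace map, since $H$ is dual to $H^i_\et(\oX,\bZ_\ell)$ by the main theorem of \cite{sv} (see also \cite{spsz}, Section 5). For $\ell=p$, choose a dense open subset of $X$ over which the alteration is finite and flat. Lemma \ref{birat} and transfers show that $m$ factors through $h_i(\fY_\ok,\bQ_p/\bZ_p)$. Moreover
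\begin{equation}\label{dual}
h_i(\fY_\ok,\bZ/p^r)\cong CH_0(\fY_\ok,i;\bZ/p^r)\cong\Hom(H^i_\et(\fY_\ok,\bZ/p^r),\bZ/p^r).
\end{equation}
The first isomorphism is duality for smooth projective varieties, which needs no resolution of singularities (\cite{hk}, Appendix B), combined with (\cite{mvw}, Theorem 19.1). The second is Geisser's duality theorem \cite{ge1}.

By (\ref{factor}), $H$ is the direct sum of a divisible group and a group of finite exponent. The next lemma is a variant of the weight argument of \cite{ctr}.

\begin{lemma}\label{weights}
Let $X$ be smooth over a finitely generated field $k_0$, let $i\geq 1$ and let $\ell$ be any prime. For almost all $\sigma\in\Aut(\ok_0|k_0)$, the kernel and cokernel of $\sigma-1$ on $h_i(X_{\ok_0},\QZ)$ have finite exponent. If $k_0$ is finite, this holds for all positive powers of the Frobenius.
\end{lemma}

\begin{proof}
We may assume that $X$ is connected and, after a finite purely inseparable extension, that $Y\subset\fY$ is defined over $k_0$. By (\ref{factor}) it suffices to show that $\det(\sigma-1)\neq 0$ on $V\otimes\bQ$.

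Spread out over a normal scheme $S$ of finite type over $\bZ$ with function field $k_0$. After shrinking $S$, the module $V$ is the generic stalk of a lisse sheaf whose stalks at closed points are the corresponding cohomology groups of the fibres. For $\ell=p$ this follows from proper base change, once the higher direct images of $\bZ/p$ are lisse.

At a closed point of norm $q$, the eigenvalues of the geometric Frobenius on $V\otimes\bQ$ have complex absolute values at least $q^{i/2}>1$. For $\ell\neq p$ this is Deligne's theorem \cite{de}. For $\ell=p$ it follows from \cite{km}, because $p$-adic \'etale cohomology is the slope zero part of crystalline cohomology (\cite{il}, II.5). Thus $\det(\sigma-1)\neq 0$ when $\sigma$ is a positive power of a Frobenius element.

These powers are dense by Chebotarev's theorem. The image of the Galois group in $GL(V\otimes\bQ)$ is a compact $\ell$-adic Lie group, on which $\det(\sigma-1)$ is an analytic function. Its zero set has empty interior, and hence measure zero.
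\end{proof}

\begin{proposition}\label{geom}
Let $k$ be algebraically closed and let $X$ be smooth and connected.
\begin{enumerate}
\item For $i\geq 1$ one has $h_i(X)\otimes\bQ/\bZ=0$, and hence $h_{i-1}(X)_\tor\cong h_i(X,\bQ/\bZ)$.
\item The map $alb_X$ is surjective with uniquely divisible kernel.
\item The group $h_1(X)$ is the direct sum of a divisible group and a finite group.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A class $\xi\in h_i(X)$ is defined, together with $X$, over a finitely generated field $k_0$. The image of $\xi\otimes\QZ$ in
\[
h_i(X_{\ok_0})\otimes\QZ\subset h_i(X_{\ok_0},\QZ)
\]
is divisible and pointwise fixed by the Galois group. By Lemma \ref{weights} it is zero.

(2) The map is onto because $X$ generates $Alb_X$. Its source is divisible, so its kernel $N(X)$ satisfies
\[
N(X)/n\cong\operatorname{coker}\bigl(h_0(X)_n\to Alb_X(k)_n\bigr).
\]
By (\cite{ge2}, Theorem 1.1), $alb_X$ is bijective on prime-to-$p$ torsion. It remains to treat $p>0$, and we may assume $\dim X>0$.

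We first show that $N(X)$ is $p$-divisible. For a semi-abelian variety $A$, multiplication by $p$ factors functorially as a radicial isogeny followed by an \'etale isogeny $A^\dagger\to A$ with group $A(k)_p$. For $A=Alb_X$ the pull-back of this cover to $X$ is connected. Otherwise $X\to A$ would lift to a nontrivial isogeny onto $A$, which the universal property would split. By (B) the cover stays connected over some smooth affine curve $C\subset X$. The monodromy $\pi_1(C)\to A(k)_p$ is then onto, and it factors through $J_C(k)_p=h_0(C)_p$. Hence $h_0(X)_p\to A(k)_p$ is onto, and $N(X)/p=0$.

Next, $h_0(X)\{p\}$ does not change on passing to a dense open subset, by (1) and Lemma \ref{birat}. Neither does $Alb_X(k)\{p\}$. Indeed, it depends only on the maximal abelian quotient of $Alb_X$, and rational maps from $X$ to abelian varieties are morphisms. So $N(X)\{p\}$ is a birational invariant. In particular, by Milne's theorem \cite{milne}, it vanishes for open subsets of $\fY$.

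Shrink $X$ so that $Y\to X$ is finite and flat. Pull-back of zero-cycles maps $N(X)$ to $N(Y)$ (\cite{spsz}, Section 3), so $m$ kills $N(X)\{p\}$. This group is also divisible, and hence zero.

(3) By (1), $h_1(X)/h_1(X)_\tor$ is uniquely divisible and $h_1(X)\{\ell\}\cong h_2(X,\QZ)$. The latter is the sum of a divisible group and a group $T_{(\ell)}$ of finite exponent. An extension of a $\bQ$-vector space by the sum of a divisible group and a group of finite exponent splits. So it suffices to show that $\bigoplus_\ell T_{(\ell)}$ is finite.

For $\ell\neq p$, $T_{(\ell)}$ is dual to the finite group $H^2_\et(X,\bZ_\ell)_\tor$. If $\ell\nmid m$, this embeds in $H^2_\et(Y,\bZ_\ell)_\tor$, which vanishes for almost all $\ell$ because $\pi_1^{t,ab}(Y)$ has finite torsion (\cite{spsz}, Section 4).

For $\ell=p$ it is enough to show that $h_1(X,\bZ/p)$, which contains $T_{(p)}/p$, is finite. Let $K$ be the perfect closure of a regular PAC extension of $k(t)$, so that $H^1(K,\bZ/p)\neq 0$. By rigidity and the bijectivity of (\ref{rec}), there is a natural isomorphism
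\[
h_0(X_K)^0/p\cong H^1(K,\bZ/p)\otimes h_1(X,\bZ/p).
\]
The same holds for the connected curve $C$ given by Proposition \ref{curves} with $n=p$. Hence the finite group $h_1(C,\bZ/p)$ surjects onto $h_1(X,\bZ/p)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm2}]
For all $b\geq 0$, the group $\tilde h_b(\oX)$ is an extension of a $\bQ$-vector space by a torsion group. For $b>0$ this is Proposition \ref{geom} (1), and for $b=0$ the group is divisible. Since $k$ has cohomological dimension at most $1$, the terms of (\ref{ss}) with $a\geq 2$ vanish for $A=\bZ$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The kernel $N(\oX)$ of $alb_\oX$ is uniquely divisible, so the sequence
\[
0\lra N(\oX)^G\lra (h_0(\oX)^0)^G\lra Alb_X(k)\lra 0
\]
is exact. Combining it with (\ref{desc}) for $i=0$, we see that $alb_X$ is onto and that its kernel $N$ lies in an exact sequence
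\begin{equation}\label{ker}
0\lra H^1(k,h_1(\oX))\lra N\lra N(\oX)^G\lra 0.
\end{equation}
The first term is torsion and the last is a $\bQ$-vector space. Hence $N_\tor=H^1(k,h_1(\oX))$ and $N\otimes\bQ/\bZ=0$. This gives the exact sequence of the theorem.

Let $D$ be the maximal divisible subgroup of $h_1(\oX)$. As the cohomological dimension is at most $1$, the group $H^1(k,D)$ is divisible and the sequence
\begin{equation}\label{DT}
H^1(k,D)\lra H^1(k,h_1(\oX))\lra H^1(k,T)\lra 0
\end{equation}
is exact. So the middle term is the direct sum of a divisible group and of $H^1(k,T)$, which has finite exponent. Therefore (\ref{ker}) splits.
\end{proof}

\begin{remark}
Suppose that $X$ has a smooth projective compactification. The $p$-part of $\pi_1^{t,ab}(\oX)$ is then that of the compactification (\cite{spsz}, Section 4). So \cite{sv}, Lemma \ref{birat} and (\ref{dual}) identify $h_1(\oX,\bZ/n)$ with $\pi_1^{t,ab}(\oX)/n$. Passing to the limit in the coefficient sequences shows that $T$ is the torsion subgroup of $\pi_1^{t,ab}(\oX)$, as stated in the introduction. Moreover, (\ref{rec}) becomes an isomorphism
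\[
h_0(X)^0/n\cong H^1(k,\pi_1^{t,ab}(\oX)/n).
\]
This extends the tame class field theory of \cite{ss} to all perfect fields satisfying (Z).
\end{remark}

\section{Proof of Theorem \ref{thm3}}

Algebraic extensions of finite fields satisfy (Z) by the Lang--Weil estimates. For infinite finitely generated $k_0$, the perfect field $\ok_0(\sigma)$ is PAC for almost all $\sigma$, by Jarden's theorem (\cite{fj}, Theorem 18.6.1). In both cases $G$ is procyclic, so $H^1(k,T)$ is finite. By Theorem \ref{thm1} and (\ref{DT}) it suffices to show that $H^1(k,D)=0$. This follows if $H^1(k,D\{\ell\})=0$ for all primes $\ell$.

Put $H=h_2(\oX,\QZ)\cong h_1(\oX)\{\ell\}$. Then $D\{\ell\}=eH$ for all sufficiently divisible integers $e$. If the cokernel of $\sigma-1$ on $H$ has finite exponent, it follows that $\sigma-1$ is surjective on $D\{\ell\}$. If moreover $\sigma$ topologically generates $G$, then $H^1(k,D\{\ell\})=0$, because a cocycle is determined by its value at $\sigma$.

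By Lemma \ref{weights} this applies over finite fields. A passage to the direct limit handles their algebraic extensions.

Now let $k_0$ be infinite. Up to isomorphism there are only countably many triples $(k_1,X_1,\ell)$, with $k_1\subset\ok_0$ finite over $k_0$ and $X_1$ smooth over $k_1$. For each of them, Lemma \ref{weights} with $i=2$ excludes a null subset of $\Aut(\ok_0|k_1)$. Take $\sigma$ outside the union of these subsets. Every smooth variety over $\ok_0(\sigma)$ comes from some $X_1$ with $k_1$ fixed by $\sigma$, so the preceding argument applies to it. \qed

\begin{remark}\label{ex}
We close with three examples which delimit Theorem \ref{thm1}.

(1) {\em The divisible part of the kernel on torsion can be infinite.} Let $k$ be a regular PAC extension of $\bC(t)$ and let $X=\bG_m^2$. Then $T=0$, and the kernel of $alb_X$ is $K_2(k)$ (\cite{mvw}, Theorem 5.1). By Suslin's description of the torsion in $K_2$ \cite{su}, the symbol $\{\zeta_\ell,t\}$ has order $\ell$ for every prime $\ell$ and every primitive $\ell$-th root of unity $\zeta_\ell$.

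(2) {\em The field must be perfect.} Let $k$ be separably closed and imperfect; such a field is PAC. The quotient $X=(\bA^2\setminus\{0\})/\mu_p$ is smooth, being a $\bG_m$-torsor over $\bP^1$. We have $h_0(\oX)^0=0$, so $h_0(X)^0$ is torsion and $Alb_X=0$. But evaluating the $\mu_p$-torsor $\bA^2\setminus\{0\}\to X$ at closed points and taking norms gives a surjection $h_0(X)^0\to k^\times/k^{\times p}\neq 0$.

(3) {\em Cohomological dimension one is not enough.} Over $k=\bC((t))$ let $X\subset\bG_m\times\bP^4$ be given by $\sum_{i=0}^4u^ix_i^5=0$. The fibres of $u:X\to\bG_m$ are smooth quintic threefolds, so $u$ is the Albanese morphism. At a closed point of $X$ the normalised valuation of $u$ is divisible by $5$, for otherwise the nonzero terms of the equation would have distinct valuations. Hence $t$ is not in the image of $alb_X$.

We do not know whether the conclusion of Theorem \ref{thm1} alone, for all $X$, forces $k$ to satisfy (Z).
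\end{remark}

\end{document}
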